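# The spectra of nonnegative 6×6 matrices with trace zero

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonnegative inverse eigenvalue problem (NIEP) asks which lists of complex numbers are spectra of entrywise nonnegative matrices. We solve it for $6\times6$ matrices of trace zero and give an explicit realizing matrix for every list that occurs. We also solve it in every order $2p+2\ge8$ for lists whose first $p-1$ power sums vanish.

## 1. Introduction

A list of $n$ complex numbers, or the monic polynomial with these roots, is called *realizable* if the list is the spectrum of a nonnegative $n\times n$ matrix. The nonnegative inverse eigenvalue problem (NIEP) is to describe the realizable lists. It is open for general $n$, and a survey can be found in [6].

The case $n=3$ is in Loewy and London [9]. The case $n=4$ was settled by Meehan [10] and by Torre-Mayo et al. [13]. Verbeken and Ginis [14] have recently given a criterion for $n=5$.

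For lists with sum zero, Reams [12] settled $n=4$ and Laffey and Meehan [7] settled $n=5$. Torre-Mayo et al. [13, Theorem 39] extended both results to the polynomials $\lambda^n+k_p\lambda^{n-p}+\dots+k_n$ with $2\le p\le n\le 2p+1$. In order six their theorem applies only when the sum of the squares of the eigenvalues vanishes as well. Here we settle the trace zero problem for $n=6$, and with it the next order $n=2p+2$ for every $p\ge2$.

As in [13], we express the coefficients of the characteristic polynomial through cycle weights, and we realize polynomials by Hessenberg matrices. The new difficulty in order six is that three cycles can be pairwise disjoint. We handle it by replacing the fifteen 2-cycles with three disjoint ones, whose weights are the squared roots of a matching polynomial.

Section 2 fixes the notation and Section 3 states the results. The lemmas are collected in Section 4, and the results are proved in Section 5. Section 6 gives three consequences. One of them is that, unlike the criterion of [7], the bound in order six cannot be written in radicals.

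## 2. Notation and first necessary conditions

Let $A=(A_{ij})$ be a nonnegative $n\times n$ matrix and let $V=\{1,\dots,n\}$. A *cycle* $i_1\to\dots\to i_k\to i_1$ on distinct vertices has weight $A_{i_1i_2}\cdots A_{i_ki_1}$. For nonempty $S\subseteq V$, let $w(S)\ge0$ be the total weight of the cycles with vertex set $S$. We write $S^c=V\setminus S$. The permutation expansion of the determinant gives the following classical formula (see [2]).

**Theorem 1 (Coefficient theorem)**: If $\det(\lambda I_n-A)=\lambda^n+k_1\lambda^{n-1}+\dots+k_n$, then
$$k_j=\sum(-1)^m\,w(S_1)\cdots w(S_m).$$
The sum is over all unordered families of pairwise disjoint nonempty subsets of $V$ with $|S_1|+\dots+|S_m|=j$.

We call the 2-element subsets of $V$ *edges*, and a set of pairwise disjoint edges a *matching*. The weight of a matching is the product of the weights of its edges. Put

- $\alpha(S)$ = the total weight of the edges contained in $S$,
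- $m_k$ = the total weight of the matchings with $k$ edges,
- $W=\sum_{|S|=4}w(S)$,
- $\Pi=\sum w(S)w(T)$, summed over unordered pairs of disjoint 3-element sets.

Suppose that $A$ has trace zero, so that its diagonal vanishes, and that $n\ge6$. Write $k_2=-a$, $k_3=-b$, $k_4=c$, $k_5=d$, $k_6=e$. We apply Theorem 1 and drop the nonpositive contributions of the 5-cycles to $d$ and of the 6-cycles to $e$. This gives
$$a=\alpha(V),\qquad b=\sum_{|S|=3}w(S),\qquad c=m_2-W,\tag{1}$$
$$d\le\sum_{|S|=3}w(S)\alpha(S^c),\qquad e\le\sum_{|S|=4}w(S)\alpha(S^c)+\Pi-m_3.\tag{2}$$

A list $\sigma=(\lambda_1,\dots,\lambda_6)$ with sum zero will be described by its polynomial
$$f(\lambda)=\prod_{i=1}^6(\lambda-\lambda_i)=\lambda^6-a\lambda^4-b\lambda^3+c\lambda^2+d\lambda+e.\tag{3}$$
In terms of the power sums $s_k=\sum_i\lambda_i^k$, Newton's identities give
$$a=\frac{s_2}2,\quad b=\frac{s_3}3,\quad c=\frac{s_2^2}8-\frac{s_4}4,\quad d=\frac{s_2s_3}6-\frac{s_5}5,\quad e=\frac{s_2s_4}8+\frac{s_3^2}{18}-\frac{s_2^3}{48}-\frac{s_6}6.$$
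If $\sigma$ is realizable, then $f$ is real and
$$a\ge0,\qquad b\ge0,\qquad c\le\tfrac13a^2.\tag{4}$$
The last condition is the inequality $s_2^2\le6s_4$ of [9].

Define the polynomials
$$\varphi(x)=-x^3+ax^2-cx,\qquad \Delta(x)=a^2-4c+2ax-3x^2.$$
When (4) holds, let
$$D=\sqrt{a^2-3c},\qquad L=\min\Big\{a,\frac{a+D}3\Big\},\qquad R=\min\Big\{a,\frac{a+2D}3\Big\},$$
$$J=\{x\in[L,R]:bx\ge d\}.$$
The closed interval $J$ is nonempty exactly when $d\le bR$. For $x\in[L,R]$ let
$$Y(x)=\min\Big\{a-x,\ \frac{a-x+\sqrt{\Delta(x)}}2\Big\},$$
and for $x\in J$ let
$$U(x)=\begin{cases}\dfrac b2&\text{if }2d\le b\,(x+Y(x)),\\[2mm] \dfrac{bx-d}{x-Y(x)}&\text{otherwise,}\end{cases}$$
$$F(x)=\varphi(x)+U(x)\big(b-U(x)\big).$$

We shall use the identities
$$3\varphi'(x)=D^2-(3x-a)^2,\qquad 3\Delta(x)=4D^2-(3x-a)^2\tag{5}$$
and the following three remarks.

1. For $x\in[L,R]$ we have $0\le3x-a\le2D$, so $\Delta(x)\ge0$. Moreover,
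$$\tfrac12(a-x)\le Y(x)\le\min\{x,a-x\}.$$
Only $Y(x)\le x$ needs an argument. If $L=a$, then $x=a$ and $Y(x)=0$. If $L<a$, then $3x-a\ge D$, so $\sqrt{\Delta(x)}\le3x-a$ and $Y(x)\le x$. These inequalities are strict for $x>L$.
2. We have $L+Y(L)=\min\{a,2L\}$. This is clear if $L=a$. Otherwise it follows from $\sqrt{\Delta(L)}=D=3L-a$.
3. In the second case of the definition of $U$ we have $2bx\ge2d>b(x+Y(x))$, so $x>Y(x)$. In both cases, $U(x)$ is the largest $u\in[0,b/2]$ with $x(b-u)+Y(x)u\ge d$.

## 3. Statement of the main results

**Theorem 2 (Main result)**: Let $\sigma$ be a list of six complex numbers with sum zero and polynomial (3). Then $\sigma$ is realizable if and only if $f$ is real and the following conditions hold:

1. $a\ge0$, $b\ge0$ and $c\le a^2/3$,
2. $d\le bR$,
3. $e\le F(x)$ for some $x\in J$.

For such an $x$, put $y=Y(x)$, $z=a-x-y$, $u=U(x)$ and $v=b-u$. Then $\sigma$ is the spectrum of the nonnegative matrix
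$$M=\begin{pmatrix}0&1&0&0&0&0\\ x&0&1&0&0&0\\ u&0&0&1&0&0\\ 0&0&z&0&1&0\\ 0&0&0&0&0&1\\ r_6&r_5&r_4&v&y&0\end{pmatrix},\qquad
\begin{aligned}r_4&=xy+xz+yz-c,\\ r_5&=xv+yu-d,\\ r_6&=\varphi(x)+uv-e.\end{aligned}\tag{6}$$

By the next theorem, condition 3 need only be tested at fifteen or fewer points.

**Theorem 3**: Assume conditions 1 and 2 of Theorem 2, and let $N(z)=2d-ab+bz$. Then $F$ attains a maximum $K=K(a,b,c,d)$ on $J$, so that condition 3 reads $e\le K$. Every point $\xi$ where the maximum is attained satisfies one of the following:

a) $\xi$ is an endpoint of $J$;

b) $\xi^2-a\xi+c=0$;

c) $(3\xi^2-2a\xi+c)(2\xi-a)^3=(2d-ab)^2$;

d) $\xi=\frac12\big(a-z+\sqrt{\Delta(z)}\big)$, where $z$ is a real root of the sextic equation
$$2\varphi'(z)\Delta(z)^2=N(z)\big(b\Delta(z)-(a-3z)N(z)\big).$$

Theorem 2 is the case $p=2$ of the problem in order $2p+2$. For larger $p$ the answer is simpler.

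**Theorem 4**: Let $p\ge3$ and $n=2p+2$. Let $\lambda^n+k_p\lambda^{n-p}+\dots+k_n$ be a real polynomial, and put $a=-k_p$ and $b=-k_{p+1}$. The polynomial is realizable if and only if the following conditions hold:

1. $k_p,\dots,k_{2p-1}\le0$ and $k_{2p}\le a^2/4$,
2. $k_{2p+1}\le bX$, where $X=\min\big\{a,\frac12\big(a+\sqrt{a^2-4k_{2p}}\big)\big\}$,
3. $k_{2p+2}\le-k_{p+2}X+u_0(b-u_0)$, where $u_0=b/2$ if $2k_{2p+1}\le ab$, and $u_0=(bX-k_{2p+1})/(2X-a)$ otherwise.

## 4. Preliminary results

Given nonnegative weights on the edges of $V$, the *matching polynomial* is
$$\mu_V(\lambda)=\sum_{k\ge0}(-1)^km_k\lambda^{n-2k},\qquad m_0=1.$$
For $S\subseteq V$, we define $\mu_S$ in the same way from the edges inside $S$. We need the following result of Heilmann and Lieb [4].

**Theorem 5 (Heilmann–Lieb)**: The roots $\theta_1\ge\dots\ge\theta_n$ of $\mu_V$ are real. For each $i\in V$, the roots $\theta'_1\ge\dots\ge\theta'_{n-1}$ of $\mu_{V\setminus\{i\}}$ satisfy $\theta_k\ge\theta'_k\ge\theta_{k+1}$.

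Let $n=6$ or $n=7$. Then $\mu_V(\lambda)=\lambda^{n-6}P(\lambda^2)$, where
$$P(t)=t^3-\alpha(V)t^2+m_2t-m_3=(t-x)(t-y)(t-z).\tag{7}$$
By Theorem 5 we may take $x\ge y\ge z\ge0$.

**Lemma 1**: With $x,y$ as in (7), we have $\alpha(S)\le x$ if $|S|\le3$, and $\alpha(S)\le x+y$ if $|S|=4$.

**Proof**: By repeated use of Theorem 5, the $k$th largest root of $\mu_S$ is at most the $k$th largest root of $\mu_V$. If $|S|$ is 2 or 3, the largest root of $\mu_S$ is $\sqrt{\alpha(S)}$. If $|S|=4$, the roots of $\mu_S$ are $\pm\rho_1,\pm\rho_2$ with $\rho_1\ge\rho_2\ge0$ and $\rho_1^2+\rho_2^2=\alpha(S)$. Both claims follow. ∎

The next lemma is the main step. Its proof moves weight between edges in the manner of Motzkin and Straus [11]. It controls the roots by a standard argument about segments of real-rooted polynomials (compare [3]).

**Lemma 2**: Let $n=6$ and $|S|=3$. With $x,y$ as in (7),
$$\alpha(S)+\alpha(S^c)\le x+y.$$

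**Proof**: Call an edge *crossing* if it meets both $S$ and $S^c$. Let $\gamma$ be the total weight of the crossing edges. Since
$$x+y+z=\alpha(S)+\alpha(S^c)+\gamma,$$
we must show that $z\le\gamma$.

Let $g$ and $h$ be distinct edges of positive weight with a common vertex, and let $\omega=w(g)+w(h)$. For $\tau\in[0,1]$, give $g$ the weight $\tau\omega$ and $h$ the weight $(1-\tau)\omega$, and leave the other weights unchanged. Let $P_\tau$ be the resulting cubic (7). No matching contains both $g$ and $h$, so $P_\tau$ is an affine function of $\tau$. Its roots are real by Theorem 5, and its smallest root $z(\tau)$ is continuous in $\tau$. We claim that
$$z(\tau)\le\max\{z(0),z(1)\}\qquad(0\le\tau\le1).$$
Suppose instead that $\max\{z(0),z(1)\}<\theta<z(\tau_0)$ for some $\theta$ and $\tau_0$. Then $z(\tau_1)=z(\tau_2)=\theta$ for some $\tau_1<\tau_0<\tau_2$. The affine function $\tau\mapsto P_\tau(\theta)$ has two zeros and so vanishes identically. Hence $\theta$ is a root of $P_{\tau_0}$, contrary to $\theta<z(\tau_0)$.

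Thus, for one of the two possible directions, moving all the weight of one of $g,h$ to the other does not decrease $z$. We make this move whenever $g$ and $h$ both lie inside $S$, both lie inside $S^c$, or are both crossing. Each move preserves $\gamma$ and lowers the number of edges of positive weight.

Any two edges inside a 3-element set meet. It is therefore enough to prove $z\le\gamma$ when the edges of positive weight consist of at most one edge inside $S$, at most one edge inside $S^c$, and a matching of crossing edges. There are two cases.

Suppose that some 3-edge matching of positive weight contains an edge that is not crossing. It then consists of the edge inside $S$, the edge inside $S^c$, and one crossing edge $g$. So $g$ is disjoint from every other edge of positive weight, and $\lambda^2-w(g)$ divides $\mu_V$. Hence $w(g)$ is a root of $P$, and $z\le w(g)\le\gamma$.

Otherwise, $m_3$ is either zero or the product of the weights of three crossing edges. Then $z^3\le xyz=m_3\le\gamma^3$. ∎

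**Lemma 3**: Let $|V|=2m$. Let $w\ge0$ and $\beta$ be functions on the $m$-element subsets of $V$. Suppose that $\beta(S)\le x$ and $\beta(S)+\beta(S^c)\le x+y$ for all such $S$. Then there are $v\ge u\ge0$ with
$$u+v=\sum_Sw(S),\qquad \sum_Sw(S)\beta(S^c)\le xv+yu,\qquad \sum_{\{S,S^c\}}w(S)w(S^c)\le uv.$$

**Proof**: List the complementary pairs as $\{S_i,S_i^c\}$, labelled so that $v_i=w(S_i)\ge u_i=w(S_i^c)$. Put $v=\sum v_i$ and $u=\sum u_i$. Then $\sum u_iv_i\le uv$, and
$$v_i\beta(S_i^c)+u_i\beta(S_i)=(v_i-u_i)\beta(S_i^c)+u_i\big(\beta(S_i)+\beta(S_i^c)\big)\le xv_i+yu_i.$$
Summing over $i$ gives the remaining inequality. ∎

The following lemma is a weighted form of a well-known proof of Mantel's theorem. A family of sets is *intersecting* if no two of its members are disjoint.

**Lemma 4**: Let $k<|V|<3k$, and let $w\ge0$ be a function on the $k$-element subsets of $V$ with total weight $\omega$. Let $\nu$ be the largest weight of an intersecting family of such sets. Then the sum of $w(S)w(T)$ over unordered disjoint pairs is at most $\nu(\omega-\nu)$.

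**Proof**: Fix an intersecting family $\mathcal F$ of weight $\nu$. Every disjoint pair has a member $S\notin\mathcal F$. Since $|V|<3k$, the $k$-element sets disjoint from $S$ form an intersecting family, so their weight is at most $\nu$. The sum is therefore at most $\sum_{S\notin\mathcal F}w(S)\nu=\nu(\omega-\nu)$. ∎

For the constructions we use matrices $H$ with zero diagonal, ones on the superdiagonal, and zeros above the superdiagonal. A cycle of nonzero weight in $H$ can climb only in steps of one, so it has the form $i\to i+1\to\dots\to j\to i$. Therefore, writing $[i,j]=\{i,\dots,j\}$,
$$w([i,j])=H_{ji}\quad(i<j),\qquad w(S)=0\ \text{ for all other }S.\tag{8}$$

Let $a,b,c,d$ be real numbers. Call $(x,y,z,u,v)$ *admissible* if
$$x\ge y\ge z\ge0,\qquad v\ge u\ge0,\qquad x+y+z=a,\qquad u+v=b,$$
$$xy+xz+yz\ge c,\qquad xv+yu\ge d.$$
Whenever $x+y+z=a$, direct expansion gives
$$x(xy+xz+yz-c)-xyz=\varphi(x),\tag{9}$$
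$$4(xy+xz+yz-c)=\Delta(x)-(y-z)^2.\tag{10}$$

**Lemma 5**: A real polynomial (3) is realizable if and only if $e\le\varphi(x)+uv$ for some admissible $(x,y,z,u,v)$. In that case it is realized by the matrix $M$ in (6).

**Proof**: Suppose that a nonnegative matrix $A$ realizes $f$, and take $x,y,z$ from (7). By (1),
$$x+y+z=a,\qquad xy+xz+yz-c=W\ge0,\qquad xyz=m_3.$$
By Lemmas 1 and 2, we may apply Lemma 3 with $m=3$ and $\beta=\alpha$. Together with (1) and (2), it gives $v\ge u\ge0$ such that
$$u+v=b,\qquad d\le xv+yu,\qquad \Pi\le uv.$$
So $(x,y,z,u,v)$ is admissible. By Lemma 1, $\alpha(S^c)\le x$ when $|S|=4$. Hence (2) and (9) give
$$e\le xW+uv-xyz=\varphi(x)+uv.$$

Conversely, let $(x,y,z,u,v)$ be admissible with $e\le\varphi(x)+uv$. Then $M$ is nonnegative. By (8), its cycles are as follows.

| Vertex set | $[1,2]$ | $[3,4]$ | $[5,6]$ | $[1,3]$ | $[4,6]$ | $[3,6]$ | $[2,6]$ | $[1,6]$ |
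|---|---|---|---|---|---|---|---|---|
| Weight | $x$ | $z$ | $y$ | $u$ | $v$ | $r_4$ | $r_5$ | $r_6$ |

By Theorem 1, the characteristic polynomial of $M$ is
$$\lambda^6-(x+y+z)\lambda^4-(u+v)\lambda^3+(xy+xz+yz-r_4)\lambda^2+(xv+yu-r_5)\lambda+(xr_4+uv-xyz-r_6).$$
This equals $f$ by (6) and (9). ∎

## 5. Proofs of the main results

**Proof of Theorem 2 (Main result)**: For sufficiency, take $x\in J$ with $e\le F(x)$, and define $y,z,u,v$ as in the statement. By remark 1 of Section 2, $x\ge y\ge z\ge0$. The definition of $Y$ gives $y-z\le\sqrt{\Delta(x)}$, so $xy+xz+yz\ge c$ by (10). By remark 3, $v\ge u\ge0$ and $xv+yu\ge d$. Thus $(x,y,z,u,v)$ is admissible and $\varphi(x)+uv=F(x)$. By Lemma 5, $M$ realizes $\sigma$.

For necessity, let $(x,y,z,u,v)$ be any admissible tuple. By Lemma 5, it suffices to prove conditions 1 and 2 and to find $x^*\in J$ with $\varphi(x)+uv\le F(x^*)$.

Condition 1 holds because $a$ and $b$ are sums of nonnegative numbers and $c\le xy+xz+yz\le a^2/3$. By (10), $\Delta(x)\ge(y-z)^2\ge0$. Since $a/3\le x\le a$, (5) gives $x\le R$. Hence
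$$d\le xv+yu\le bx\le bR,$$
which is condition 2. We now distinguish two cases.

*Case 1: $x\ge L$.* Then $x\in J$. From $z\ge0$ and $y-z\le\sqrt{\Delta(x)}$ we get $y\le Y(x)$. So $xv+Y(x)u\ge d$, and remark 3 gives $u\le U(x)$. The function $u(b-u)$ increases on $[0,b/2]$, so $\varphi(x)+uv\le F(x)$.

*Case 2: $x<L$.* Then $bL\ge bx\ge d$, so $L\in J$. By remark 2, $x+y\le\min\{a,2L\}=L+Y(L)$. Therefore
$$Lv+Y(L)u=L(v-u)+\big(L+Y(L)\big)u\ge x(v-u)+(x+y)u\ge d,$$
and $u\le U(L)$ by remark 3. By (5), $\varphi$ is increasing on $[a/3,L]$. Hence $\varphi(x)+uv\le F(L)$. ∎

**Proof of Theorem 3**: The admissible tuples form a nonempty compact set, so $\varphi(x)+uv$ has a maximum on it. The preceding proof shows that every value of $F$ is a value of this function, and that every value of this function is at most some value of $F$. So $F$ attains its maximum on $J$.

Let $\xi$ be a maximum point that satisfies neither a) nor b). Then $L<\xi<R$, so $D<3\xi-a<2D$. By (5) and remark 1,
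$$\varphi'(\xi)<0,\qquad 0<\sqrt{\Delta(\xi)}<3\xi-a,\qquad Y(\xi)<\xi.$$
Put $E(x)=2d-b(x+Y(x))$. Since $U(b-U)=b^2/4-(b/2-U)^2$, near $\xi$ we have
$$F(x)=\varphi(x)+\frac{b^2}4-\frac{\max\{0,E(x)\}^2}{4(x-Y(x))^2}.\tag{11}$$
We also have
$$\Delta(x)-(a-x)^2=4\big(x(a-x)-c\big),$$
and this is nonzero at $\xi$. So near $\xi$ the function $Y$ is given by just one of its two defining expressions. It follows that $F$ is differentiable at $\xi$, and $F'(\xi)=0$. If $E(\xi)\le0$, then (11) would give $F'(\xi)=\varphi'(\xi)<0$. Hence $E>0$ near $\xi$.

Suppose that $\xi(a-\xi)>c$. Then $Y(x)=a-x$ near $\xi$, and
$$F'(x)=\varphi'(x)+\frac{(2d-ab)^2}{(2x-a)^3}.$$
This gives c).

Suppose that $\xi(a-\xi)<c$. For $x$ near $\xi$, put $y=Y(x)$ and $z=a-x-y=\frac12\big(a-x-\sqrt{\Delta(x)}\big)$. By (10), $xy+xz+yz=c$. We apply (9) and (10) both as written and with $x$ and $z$ interchanged. This gives
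$$\varphi(x)=-xyz=\varphi(z),\qquad (x-y)^2=\Delta(z).$$
In particular $x=\frac12\big(a-z+\sqrt{\Delta(z)}\big)$. Also $E(x)=N(z)$, so (11) becomes
$$F=\varphi(z)+\frac{b^2}4-\frac{N(z)^2}{4\Delta(z)}.$$
At $\xi$ we have
$$\frac{dz}{dx}=\frac12\Big(\frac{3\xi-a}{\sqrt{\Delta(\xi)}}-1\Big)>0.$$
So the derivative of $F$ with respect to $z$ vanishes there. Since $N'=b$ and $\Delta'(z)=2(a-3z)$, this gives d). ∎

**Proof of Theorem 4**: Under conditions 1 and 2 we have $a/2\le X\le a$. As in remark 3, $u_0$ is then the largest $u\in[0,b/2]$ with
$$X(b-u)+(a-X)u\ge k_{2p+1}.$$

Suppose that $A$ realizes the polynomial. If the shortest cycle of positive weight has length $\ell$, then $k_\ell<0$ by Theorem 1. So no such cycle is shorter than $p$. Since $n<3p$, no three such cycles are pairwise disjoint. For $p\le j<2p$ we get
$$k_j=-\sum_{|S|=j}w(S)\le0.$$
This range includes $j=p+2$.

Let $\nu$ be the largest weight of an intersecting family of $p$-element sets. Theorem 1 and Lemma 4 give $k_{2p}\le\nu(a-\nu)$. This proves condition 1, and together with $\nu\le a$ it shows that $\nu\le X$.

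Let $\beta(T)$ be the total weight of the $p$-element subsets of $T$. If $|T|\le p+1$, these subsets form an intersecting family, so $\beta(T)\le X$. Also $\beta(T)+\beta(T^c)\le a$ for every $T$. Apply Lemma 3 with $m=p+1$, $x=X$ and $y=a-X$. With Theorem 1, it gives $v\ge u\ge0$ such that $u+v=b$ and
$$k_{2p+1}\le\sum_{|S|=p+1}w(S)\beta(S^c)\le Xv+(a-X)u\le bX,$$
$$k_{2p+2}\le\sum_{|S|=p+2}w(S)\beta(S^c)+uv\le-k_{p+2}X+uv.$$
The first line proves condition 2 and shows that $u\le u_0$. The second line then gives condition 3.

Conversely, assume the three conditions, and put $u=u_0$ and $v=b-u_0$. Using (8), give the intervals $[1,p]$ and $[1,p+1]$ the weights $X$ and $u$. For $p\le j\le n$, give $[n-j+1,n]$ the weight $r_j$, where
$$r_p=a-X,\qquad r_{p+1}=v,\qquad r_j=-k_j\quad(p+2\le j<2p),$$
$$r_{2p}=X(a-X)-k_{2p},\qquad r_{2p+1}=Xv+(a-X)u-k_{2p+1},$$
$$r_{2p+2}=Xr_{p+2}+uv-k_{2p+2}.$$
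All other intervals get weight zero. These weights are nonnegative by the three conditions and the identity $X(a-X)=\max\{0,k_{2p}\}$.

The disjoint pairs of listed intervals are $[1,p]$ with the final intervals of lengths $p$, $p+1$ and $p+2$, and $[1,p+1]$ with those of lengths $p$ and $p+1$. By Theorem 1, the matrix has the required characteristic polynomial. ∎

## 6. Three consequences

The criterion in order five [7] involves a single square root. We first show that order six admits no formula of that kind.

**Corollary 1**: The largest $e$ for which $\lambda^6-2\lambda^4-\lambda^3+\frac43\lambda+e$ is realizable cannot be expressed by radicals over $\mathbb Q$.

**Proof**: Here $a=2$, $b=1$, $c=0$ and $d=\frac43$. So $J=[\frac43,2]$ and $Y(x)=2-x$. With $s=x-1\in[\frac13,1]$,
$$F=\frac54+s-s^2-s^3-\frac1{36s^2}.$$
This function is strictly concave. Its derivative is $\frac1{18}s^2h(1/s)$, where
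$$h(t)=t^5+18t^2-36t-54.$$
The values of $h$ at $-3,-2,0,2,3$ are $-27,58,-54,-22,243$, and $h''$ has only one real root. So $h$ has exactly three real roots, one of which is $1/s_0\in(2,3)$. It is irreducible by Eisenstein's criterion at 2, so its Galois group is $S_5$.

The maximum of $F$ is attained at $s_0$. The equation $F'=0$ gives $1/(36s_0^2)=\frac12(3s_0^3+2s_0^2-s_0)$, and hence
$$K=\tfrac54+\tfrac32s_0-2s_0^2-\tfrac52s_0^3.$$
As $s_0$ has degree 5 over $\mathbb Q$, the number $K$ is irrational and $\mathbb Q(K)=\mathbb Q(s_0)$. Since $S_5$ is not solvable, $K$ cannot be expressed by radicals. ∎

A standard test case for the NIEP is the list $(3+t,3-t,-2,-2,-2)$ with $t\ge0$. By [7], it is realizable exactly when $t\ge\sqrt{16\sqrt6-39}\approx0.438$. Laffey and Šmigoc [8] realized it with one zero appended, by a symmetric matrix, for $t\ge\frac13$. We can now give the exact threshold for general nonnegative matrices.

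**Corollary 2**: Let $t\ge0$ and $s=t^2$. The list $(3+t,3-t,-2,-2,-2,0)$ is realizable if and only if
$$2(s^2+66s+45)^{3/2}+2s^3+441s^2+3240s\ge675,$$
that is, if and only if $t\ge t_0$, where $t_0\approx0.1247$.

**Proof**: We have
$$a=15+s,\quad b=10+6s,\quad c=60-12s,\quad d=72-8s,\quad e=0.$$
Then $D^2=s^2+66s+45$ and $L=(a+D)/3>7.2$. By remark 2, $b(L+Y(L))>144\ge2d$. So $L\in J$ and $U(L)=b/2$. By (5), $\varphi$ decreases on $[L,R]$, and hence $K=\varphi(L)+b^2/4$. Thus
$$27K=2D^3+2a^3-9ac+\tfrac{27}4b^2=2D^3+2s^3+441s^2+3240s-675.$$
The list is realizable exactly when $K\ge0$, and $K$ increases with $s$. ∎

Johnson conjectured that the critical points of a realizable polynomial form a realizable list. Cronin and Laffey established this for trace zero lists of length at most six (see [5]). Colbrook and Stepaniants [1] have shown that it is false in general. Our results give the next trace zero case.

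**Corollary 3**: If $\chi$ is the characteristic polynomial of a nonnegative $7\times7$ matrix of trace zero, then $\frac17\chi'$ is realizable.

**Proof**: We use (1), (2) and (7) with $n=7$.

Let $\nu$ be the largest weight of an intersecting family of 3-element sets. Put $v=\max\{\nu,b/2\}$ and $u=b-v$. By Lemma 4, $\Pi\le uv$.

If $S$ and $T$ are disjoint 3-element sets, then $S^c$ and $T^c$ share only one vertex, so $\alpha(S^c)+\alpha(T^c)\le a$. Therefore the 3-element sets $S$ with $\alpha(S^c)>a/2$ form an intersecting family, whose weight is at most $v$. Since $x+y\ge a/2$, Lemma 1 and (2) give
$$d\le v(x+y)+\tfrac12ua,\qquad e\le xW+uv-m_3.\tag{12}$$

The polynomial $\frac17\chi'$ has the form (3) with coefficients
$$(\tilde a,\tilde b,\tilde c,\tilde d,\tilde e)=\tfrac17(5a,4b,3c,2d,e).$$
By Rolle's theorem, $\frac17\mu_V'(\lambda)=\tilde P(\lambda^2)$, where
$$\tilde P(t)=\tfrac17\big(P(t)+2tP'(t)\big)=t^3-\tilde at^2+\tfrac37m_2t-\tfrac17m_3$$
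has real roots $\tilde x\ge\tilde y\ge\tilde z\ge0$ with $\tilde y\ge z$. At $t=\frac12(x+y)$ both $P$ and $P'$ are nonpositive, so $\tilde P$ is nonpositive there. Hence
$$\tilde x\ge\tfrac12(x+y),\qquad \tilde x+\tilde y\ge\tfrac12a.$$

Put $\tilde u=\frac27u$ and $\tilde v=\frac17(4v+2u)$. Then $\tilde v\ge\tilde u\ge0$ and $\tilde u+\tilde v=\tilde b$. Moreover,
$$\tilde x\tilde y+\tilde x\tilde z+\tilde y\tilde z-\tilde c=\tfrac37W\ge0,$$
and by (12),
$$\tilde x\tilde v+\tilde y\tilde u=\tfrac47v\tilde x+\tfrac27u(\tilde x+\tilde y)\ge\tilde d.$$
So $(\tilde x,\tilde y,\tilde z,\tilde u,\tilde v)$ is admissible for $\frac17\chi'$.

Finally, $3\tilde x\ge x$ and $\tilde u\tilde v\ge\frac8{49}uv\ge\frac17uv$. Let $\tilde\varphi$ be the polynomial $\varphi$ formed from $\tilde a$ and $\tilde c$. By (9) and (12),
$$\tilde\varphi(\tilde x)+\tilde u\tilde v=\tfrac37\tilde xW-\tfrac17m_3+\tilde u\tilde v\ge\tfrac17(xW-m_3+uv)\ge\tilde e.$$
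Lemma 5 now shows that $\frac17\chi'$ is realizable. ∎
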